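\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\cT}{{\cal T}}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Optimal quantum search under decoherence:\\ a variational approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many oracle calls are needed to find one of $N=2^n$ items when the oracle's qubits decohere at every call, allowing arbitrary adaptive algorithms and perfect ancillas. For every Pauli noise that follows the call on the index register, we determine this number up to absolute constants. It is the minimum of a simple function of one probability distribution and one Bures distance. We then evaluate it for independent $\sigma_z$ errors of rate $p$. For $p_{\rm c}\le p<1/2$, where $p_{\rm c}\approx0.035$, it equals $N^{\gamma}$ up to powers of $n$. Here $\gamma=(1+H(\kappa))/2=1-D(\kappa\|p)$, and the second equality fixes $\kappa\in(p,1/2)$. For $p=N^{-\alpha}$ it is $\Theta(\sqrt{Nn^{\lfloor1/(2\alpha)\rfloor}})$. Both results also hold for the bare phase oracle of Grover's algorithm. The method gives exact exponents for depolarizing noise as well. For constant $p<p_{\rm c}$ we bound the exponent on both sides but do not find it in closed form.
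\end{abstract}

\section{Introduction}
A quantum algorithm gains its speed from interference, which is lost when the environment learns which branch the computation is in. Error correction can hide this information during a known gate. An oracle is harder to protect, because it is unknown and acts on unencoded qubits.

Grover's algorithm \cite{Grover} finds one marked item among $N=2^n$ with $O(\sqrt N)$ calls. Azuma \cite{Azuma} let each of its $n$ qubits suffer a $\sigma_z$ error with probability $p$ at every step. By perturbation theory he found that $M$ iterations reach a success probability $P_{\rm th}\simeq1$ when $2Mnp<(8/5)(1-P_{\rm th})$, so that $p=O(1/(n\sqrt N))$. Higher orders were computed in \cite{Azuma2}. The transition from quantum to classical behaviour lay outside the range of the expansion.

Later work considered all algorithms. The speedup disappears if, with constant probability, a call is skipped \cite{RS} or the whole index register is dephased \cite{Ros,ARS}. It also disappears under depolarizing noise on both sides of the call \cite{Ros2}. Recently, Shen and Choi \cite{SC} showed that a polynomial speedup survives independent depolarizing noise after each call, at rates below $5.1\times10^{-4}$, with an exponent that tends to $1/2$ with the rate. Their lower bound concerns protocols that distil an oracle under the Knill--Laflamme conditions, and not search itself. To our knowledge, the optimal number of calls under independent noise has remained unknown.

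In this paper we obtain three results. First, we give a formula for the optimal number of calls, correct up to absolute constants for every $n$ and for arbitrarily correlated errors on the index register. Second, we find the exact exponent for independent errors above a critical rate. For example, at $p=0.1$ the optimum is about $N^{0.89}$ calls. Third, we solve the regime of polynomially small $p$, which contains that of \cite{Azuma}.

Several ingredients are borrowed. Querying the intended item only weakly, removing bit flips by a repetition code, and undoing the oracle before recovery are ideas of \cite{SC}. Measuring correctability by the fidelity of the environment is standard \cite{BO}. Our one-call rotation is inspired by \cite{BY}, and hiding an item in a list by the convex-split lemma \cite{ADJ}. The lower bound adds a stopping rule to the hybrid argument \cite{BBBV}, in the spirit of \cite{RS,Ros}.

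Section~\ref{model} describes the model, and Section~\ref{method} states the results. Sections~\ref{lower} and \ref{upper} prove the general formula. Section~\ref{large} takes the large $n$ limit at a constant error rate, and Section~\ref{weak} treats weak decoherence. Section~\ref{disc} contains discussions. The appendices collect formulas for the Bures distance and locate the critical rate.

\section{Model of decoherence}\label{model}
The marked item is $x\in\{0,1\}^n$. The oracle acts on an index register and an answer qubit as
\[
U_x|y\ket|z\ket=|y\ket|z\oplus[y=x]\ket .
\]
After each call the index register suffers the error $\sigma_x^a\sigma_z^e$, where $(a,e)\in\{0,1\}^{2n}$ is drawn afresh from a known distribution $\mu$. All other registers and operations are perfect, as in \cite{Ros,SC}. We write $Q$ for the least number of calls that finds every $x$ with probability at least $2/3$. Strings are added modulo 2, and logarithms are to base 2.

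By \emph{dephasing of rate $p$} we mean that $a=0$ and the bits of $e$ equal 1 independently with probability $p\in(0,1/2)$. This is the error of \cite{Azuma}. It commutes with the oracle, so it may equally act before the call.

We consider three versions of the oracle.
\begin{itemize}
\item \emph{Clean answer.} After the call the answer qubit suffers at most an independent $\sigma_z$ error. This includes dephasing of all $n+1$ qubits.
\item \emph{Noisy answer.} It suffers an independent Pauli error, which is $\sigma_x$ or $\sigma_y$ with a fixed probability $\lambda<1/2$. This includes the depolarizing model of \cite{SC}.
\item \emph{Bare oracle.} There is no answer qubit. The call is $R_x=1-2|x\ket\bra x|$ with dephasing of rate $p$, as in \cite{Azuma}.
\end{itemize}
The oracle $U_x$ with a perfect answer qubit simulates all three, so we prove lower bounds for it. For the algorithms we put the call into a standard form.

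First, if we copy $y$ before the call, we can read $a$ afterwards, undo it and erase the copy. Conversely, an algorithm that is told $a$ can apply $\sigma_x^a$ itself. Hence the index noise is equivalent to the isometry $|y\ket\mapsto|y\ket|E_y\ket$, where
\begin{equation}
|E_y\ket=\sum_{a,e}\sqrt{\mu(a,e)}\,(-1)^{e\cdot y}|a\ket_A|a,e\ket_E .
\end{equation}
The algorithm keeps $A$. The environment $E$ is spanned by the support of $\mu$.

Second, we use half of a Bell pair as the answer qubit. After the call and an error $\sigma_z^c\sigma_x^b$, the pair is in the state $\sigma_z^c\sigma_x^{b\oplus[y=x]}|{\rm Bell}\ket$. A fixed unitary maps this to $|b\oplus[y=x]\ket|c\ket$. Thus one call performs
\begin{equation}\label{flag}
|y\ket\mapsto|y\ket\,|b\oplus[y=x]\ket\,|E_y\ket ,
\end{equation}
where the random bit $b$ equals 1 with probability $\lambda$. We call the middle qubit the flag. For a clean answer $\lambda=0$.

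Third, consider the bare oracle and suppose that $x_1=1$. Preparing the first qubit in $|+\ket$ and applying a Hadamard gate to it after the call gives Eq.~(\ref{flag}) for the other $n-1$ bits, with $\lambda=p$. Conjugation by $\sigma_x$ handles $x_1=0$. We try both cases to find $x_2,\dots,x_n$, and then test $x_1$ by using the second qubit as the flag. So, up to constant factors, algorithms for a noisy answer also serve the bare oracle.

\section{The variational method}\label{method}
If the index is distributed as $q$, the environment receives
\[
\rho_q=\sum_yq(y)\rho_y,\qquad \rho_y=\tr_A|E_y\ket\bra E_y| .
\]
For the uniform distribution $u$ we have $\rho_u={\rm diag}(\mu)$. The operator $D_j={\rm diag}((-1)^{e\cdot j})$ on $E$ maps $|E_y\ket$ to $|E_{y+j}\ket$ and commutes with $\rho_u$. The Bures distance between positive semidefinite operators is given by
\[
B^2(\rho,\sigma)=\tr\rho+\tr\sigma-2\|\sqrt\rho\sqrt\sigma\|_1 .
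\]
We define
\begin{equation}\label{T}
\varepsilon(q)=B^2(\rho_q,\rho_u),\qquad
\cT(\mu)=\min_{q:\,q(0)>0}\left[\sqrt{\frac N{q(0)}}+\frac{N\varepsilon(q)}{q(0)}\right].
\end{equation}
Note that $\sqrt N\le\cT\le N$, the upper bound coming from $q=u$.

Eq.~(\ref{T}) has the following meaning. The branch that has found nothing queries uniformly. The branch that has found $x$ queries $x+v$ with probability $q(v)$. One call transfers an amplitude $\sqrt{q(0)/N}$ between them, and the environment needs about $1/\varepsilon(q)$ calls to tell them apart. The first theorem says that this strategy can be realised and that no other is better.

\begin{theorem}\label{t1}
There are absolute constants $c,C>0$ such that, for every $n$ and $\mu$, the oracle with a clean answer has $c\,\cT(\mu)\le Q\le C\,\cT(\mu)$. The lower bound holds for all three versions.
\end{theorem}

For independent errors, $\mu=\nu^{\otimes n}$, we use Gallager's function \cite{Gallager,Arikan} and put
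\begin{equation}
\cE(s)=\log\sum_{a=0}^1\Big(\sum_{e=0}^1\nu(a,e)^{\frac1{1+s}}\Big)^{1+s},\qquad
\gamma_s=\frac{1+s+\cE(s)}{1+2s},\qquad \gamma=\inf_{s\ge0}\gamma_s .
\end{equation}

\begin{theorem}\label{t2}
Fix $\nu$. For all three versions and every $s\in[0,1]$,
\[
n^{-O(1)}N^{\gamma}\le Q\le O(n^2N^{\gamma_s}).
\]
In particular $Q=N^\gamma n^{\pm O(1)}$ whenever
\begin{equation}\label{crit}
3\cE'(1)-2\cE(1)\ge1 .
\end{equation}
For dephasing of rate $p$, Eq.~(\ref{crit}) holds exactly when $p\ge p_{\rm c}\approx0.035$, and for every $p$
\begin{equation}\label{kappa}
\gamma=\frac{1+H(\kappa)}2=1-D(\kappa\|p).
\end{equation}
Here $H$ and $D$ are the binary entropy and relative entropy, and $\kappa$ is the unique solution of the second equality in $(p,1/2)$.
\end{theorem}

\begin{theorem}\label{t3}
Consider dephasing of rate $p$.

{\rm(a)} Fix $\alpha>0$ and let $p\le N^{-\alpha}$. Let $k\ge0$ be the least integer with $(p\sqrt n)^{k+1}\le N^{-1/2}$. As $n\to\infty$, both the clean answer and the bare oracle have
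\[
Q=\Theta\big(\sqrt{Nn^k}+N(np)^{k+1}\big),
\]
with constants depending only on $\alpha$. For $p=N^{-\alpha}$ this is $\Theta(\sqrt{Nn^{\lfloor1/(2\alpha)\rfloor}})$.

{\rm(b)} For a clean answer and fixed $p$ with $\kappa\le1/4$, we have $Q=O(nN^{\gamma+8\kappa})$. As $p\to0$, both $\gamma$ and $\gamma+8\kappa$ equal
\[
\frac12+(1+o(1))\frac{\log\log(1/p)}{4\log(1/p)} .
\]
\end{theorem}

\section{Lower bound from the environment}\label{lower}
We imagine an observer who knows $x$ and watches the environment. If the algorithm queries $x$ heavily, the observer notices. If no item is marked, the observer rarely raises an alarm.

\begin{lemma}\label{monitor}
Let $N\ge64$ and $\eta,\beta>0$. Suppose that a positive definite operator $G$ on $E$ satisfies
\[
\tr G\rho_y\le1-\eta[y=0]\quad\mbox{for all $y$},\qquad \tr G^{-1}\rho_u\le1+\beta .
\]
Then $Q\ge10^{-5}\min(\eta N,1/\beta)$.
\end{lemma}

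\begin{proof}
Purify an algorithm with $T$ calls. Let $\psi_t^x$ be the state, including the environment, after $t$ calls and the unitary that follows them. Let $\psi_t$ be the same state when $U_x$ is replaced by the identity. Let $P_y$ project the index register onto $|y\ket$.

Fix $x$ and put $G_x=D_xGD_x$. Let $X_t$ be the tensor product of $G_x$ over the first $t$ environment registers, with $X_0=1$. These operators commute with one another and with the algorithm's unitaries. Let $\Pi_t$ project onto the event that $X_1,\dots,X_t$ are all at least $1/400$, with $\Pi_0=1$.

We first bound the weight of the queries to $x$. Since $\Pi_{t+1}\le\Pi_t$,
\begin{align*}
\bra\psi^x_{t+1}|\Pi_{t+1}X_{t+1}|\psi^x_{t+1}\ket
&\le\sum_y\bra\psi_t^x|\Pi_tX_tP_y|\psi_t^x\ket\tr G_x\rho_y\\
&\le\bra\psi_t^x|\Pi_tX_t|\psi_t^x\ket-\frac\eta{400}\|P_x\Pi_t\psi_t^x\|^2 .
\end{align*}
Summing over $t$ gives
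\begin{equation}\label{weight}
\sum_{t<T}\|P_x\Pi_t\psi_t^x\|^2\le400/\eta .
\end{equation}

Next we bound the probability $\pi_x=\|(1-\Pi_T)\psi_T\|^2$ of a false alarm. Put $f_x(y)=\tr G_x^{-1}\rho_y$. Jensen's inequality gives $f_x(y)\ge1/\tr G_x\rho_y\ge1$. For each $y$, the average of $f_x(y)$ over $x$ is $\tr G^{-1}\rho_u\le1+\beta$. Consider the stopped product
\[
Z_t=\Pi_tX_t^{-1}+\sum_{j=1}^t(\Pi_{j-1}-\Pi_j)X_j^{-1}.
\]
It satisfies $Z_0=1$, $Z_T\ge400(1-\Pi_T)$ and $Z_{t+1}-Z_t=\Pi_t(X_{t+1}^{-1}-X_t^{-1})$. In the run with no marked item, the last operator has expectation at most $400\sum_y\|P_y\psi_t\|^2(f_x(y)-1)$. Averaging over $x$, we obtain
\begin{equation}\label{alarm}
\frac1N\sum_x\pi_x\le\frac1{400}+T\beta .
\end{equation}

Finally we follow the overlap $o_t=\bra\psi_t^x|\Pi_t|\psi_t\ket$, which starts at 1. We have
\[
o_t-o_{t+1}=\bra\psi_t^x|\Pi_t(1-U_x)|\psi_t\ket+\bra\psi_{t+1}^x|(\Pi_t-\Pi_{t+1})|\psi_{t+1}\ket .
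\]
The first term has modulus at most $2\|P_x\Pi_t\psi_t^x\|\,\|P_x\psi_t\|$. In either run, $\Pi_t-\Pi_{t+1}$ is the event of stopping at call $t+1$. By the Cauchy--Schwarz inequality, the second terms therefore sum to at most $\sqrt{\pi_x}$ in modulus. Also $|\bra\psi_T^x|\psi_T\ket-o_T|\le\sqrt{\pi_x}$. Using Eqs.~(\ref{weight}) and (\ref{alarm}) and $\sum_x\|P_x\psi_t\|^2=1$, we obtain
\[
1-\frac1N\sum_x|\bra\psi_T^x|\psi_T\ket|\le2\sqrt{\frac{400T}{\eta N}}+2\sqrt{\frac1{400}+T\beta}\,.
\]
If $r_x$ is the probability of output $x$ in the run with no marked item, correctness gives $|\bra\psi_T^x|\psi_T\ket|\le\sqrt{r_x}+\sqrt{1/3}$. Since $\sum_xr_x\le1$, the left side exceeds $0.29$. If $T<10^{-5}\min(\eta N,1/\beta)$, the right side is below $0.13+0.11$, a contradiction.
\end{proof}

We now prove the lower bound of Theorem~\ref{t1}. For $N<64$ it follows from $Q\ge1$. Otherwise put $\eta=\cT/(2N)$ and $\beta=2/\cT\le1/4$. For every $q$, one of the two terms in Eq.~(\ref{T}) is at least $\cT/2$. In both cases $\varepsilon(q)-\eta q(0)\ge-\beta$. By Eq.~(\ref{alberti}) this reads
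\[
\min_q\,\sup_{G>0}\,\big[2-\tr G\rho_q-\tr G^{-1}\rho_u-\eta q(0)\big]\ge-\beta .
\]
The bracket is affine in $q$, which ranges over a compact simplex, and concave in $G$. By the minimax theorem \cite{Sion}, one $G$ makes it at least $-2\beta$ for all $q$.

Put $g=2+2\beta-\tr G^{-1}\rho_u$. Then $\tr G\rho_y\le g-\eta[y=0]$ for all $y$, and $0<g\le4$. Moreover
\[
\tr(G/g)^{-1}\rho_u=g(2+2\beta-g)\le(1+\beta)^2\le1+3\beta .
\]
Lemma~\ref{monitor} applies to $G/g$ with parameters $\eta/4$ and $3\beta$, and gives $Q\ge10^{-6}\cT$.

For later use we note a simple bound on $\cT$. Let $F$ be a projector on $E$ with $\tr F\rho_0=P$ and $\tr F\rho_u=P/L$. Since $\rho_q\ge q(0)\rho_0$, Eq.~(\ref{measure}) gives $\sqrt{\varepsilon(q)}\ge\sqrt{q(0)P}-\sqrt{P/L}$. Thus either $q(0)<4/L$ or $\varepsilon(q)\ge q(0)P/4$, and
\begin{equation}\label{test}
\cT\ge\tfrac14\min\big(\sqrt{NL},\,NP\big).
\end{equation}

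\section{Amplification of the marked branch}\label{upper}
The algorithm keeps a label register with orthonormal basis $|\bot\ket$ and $|j\ket$, $j\in\{0,1\}^n$. The label $\bot$ means that nothing has been found.

A \emph{round} is a procedure that does not depend on $x$, makes $M$ calls, and outputs a label together with registers that are never used again. Projecting those registers and the environment onto a fixed unit vector $\Phi$ gives a contraction $\Lambda_x$ from the input to the label. The projection serves only for the analysis. A round may apply any known contraction, by adding an abort qubit that is unset in $\Phi$.

\begin{lemma}\label{amp}
Let $0<\theta\le1/100$ and $1/2\le r\le1$. Let $h_\bot$ and $h_j$ be unit input vectors such that $\bra h_\bot|h_j\ket=\theta$ and the Gram matrix of the vectors $h_j-\theta h_\bot$ is at most the identity. Suppose that, for every $x$,
\[
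\|\Lambda_xh_\bot-r(|\bot\ket+\theta|x\ket)\|\le\theta/100,\qquad
\|\Lambda_xh_x-r|x\ket\|\le\theta/100 .
\]
If a candidate can be tested with $O(M)$ calls, then $x$ is found with $O\big(M/\theta+M(1-r)/\theta^2\big)$ calls.
\end{lemma}

\begin{proof}
The map $J|\bot\ket=h_\bot$, $J|j\ket=h_j-\theta h_\bot$ is a contraction. Hence so is $K=\Lambda_xJ$. Let $S$ be the rotation by $\theta$ from $|\bot\ket$ towards $|x\ket$. The hypotheses give
\[
\|(K-rS)|\bot\ket\|\le\theta/100+\theta^2,\qquad\|(K-rS)|x\ket\|\le\theta/50+\theta^2 .
\]
So $K-rS$ has norm at most $\theta/20$ on the plane of $|\bot\ket$ and $|x\ket$, which $S$ preserves.

Let $R\ge1$ be the largest integer with $R\theta\le1$ and $R(1-r)\le1/2$. Telescoping $K^R-(rS)^R$, we obtain
\[
|\bra x|K^R|\bot\ket|\ge r^R\sin R\theta-R\theta/20\ge R\theta/3 .
\]
Start from $|\bot\ket$, apply $J$ and the round $R$ times with fresh registers, and measure the label. The outcome is $x$ with probability at least $(R\theta/3)^2$. Repeating and testing $O((R\theta)^{-2})$ times uses $O(M/(R\theta^2))$ calls.
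\end{proof}

We now prove the upper bound of Theorem~\ref{t1}. Fix $q$ and write $w=q(0)$ and $\varepsilon=\varepsilon(q)$. If $w<4\times10^4/N$ or $\varepsilon>w/4$, the bracket in Eq.~(\ref{T}) is at least $N/200$, and exhaustive search suffices. Assume otherwise.

The vectors
\[
\Psi=\sum_v\sqrt{q(v)}\,|v\ket|E_v\ket,\qquad \Phi=\frac1{\sqrt N}\sum_v|v\ket|E_v\ket
\]
purify $\rho_q$ and $\rho_u$. By Uhlmann's theorem there is a unitary $V$ on the first register and $A$ with $\|V\Psi-\Phi\|^2=\varepsilon$. We may take $V$ real, since both vectors are real. Put
\[
c_v=\bra\Phi|V\,|v\ket|E_v\ket,\qquad r=\Big(\sum_vc_v^2\Big)^{1/2}.
\]
Bessel's inequality gives $r\le1$, and $r\ge\sum_v\sqrt{q(v)}\,c_v=1-\varepsilon/2$. Also $|c_0-\sqrt w|\le\sqrt\varepsilon$, so that $c_0\ge\sqrt w/2$.

The input of the round consists of the index $y$ and an offset $v$. We choose
\[
h_\bot=\frac1{\sqrt N}\sum_y|y\ket|0\ket,\qquad
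h_j=\frac1r\sum_vc_v|j+v\ket|v\ket,\qquad \theta=\frac{c_0}{r\sqrt N}.
\]
The $h_j$ are orthonormal and $\bra h_\bot|h_j\ket=\theta$, so the Gram condition holds. The round makes the single call (\ref{flag}) and then acts coherently as follows.
\begin{enumerate}
\item If $v=0$ and the flag is 0, it writes the label $\bot$, leaves $y$ in an output register, and damps the amplitude by $r$.
\item If $v=0$ and the flag is 1, or $v\ne0$ and the flag is 0, it writes the label $j=y+v$ and leaves $v$ in the output register. It then applies $V$, followed by $\sigma_x^j$ on that register.
\item Otherwise it aborts.
\end{enumerate}
In the first two cases $(y,v,\mbox{flag})$ is determined by the label and the output register, so nothing else remains.

In case 1 the overlap with $\Phi$ is $r/\sqrt N$. In case 2 it is $c_v$, because $|E_{j+v}\ket=D_j|E_v\ket$ and $(\sigma_x^j\otimes D_j)\Phi=\Phi$. Every component of $h_x$ falls in case 2 with label $x$. The only component of $h_\bot$ in case 2 is $y=x$. Hence
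\[
\Lambda_xh_x=r|x\ket,\qquad \Lambda_xh_\bot=r(1-1/N)|\bot\ket+r\theta|x\ket .
\]
We have $\frac12\sqrt{w/N}\le\theta\le1/\sqrt N$, and so $1/N\le\theta/100$ and $\theta\le1/200$. One classical call tests a candidate. Lemma~\ref{amp} gives $Q=O(\sqrt{N/w}+N\varepsilon/w)$, which completes the proof of Theorem~\ref{t1}.

\section{Large $n$ limit at a constant error rate}\label{large}
In this section we prove Theorem~\ref{t2}.

\subsection{Lower bound on the exponent}
Let $\tau$ be a joint type of $(a,e)$ supported where $\nu$ is. Let $P$ be its probability. Let $L$ be the number of strings $e$ that complete a given compatible $a$ to this type. For each such $a$, take the uniform superposition of these $L$ vectors $|a,e\ket$, and let $F$ project onto the span of the superpositions. Then $\tr F\rho_0=P$ and $\tr F\rho_u=P/L$.

Up to powers of $n$, we have $L=N^{H_\tau(e|a)}$ and $P=N^{-D(\tau\|\nu)}$. Rounding a distribution to a type changes these by powers of $n$ only. So Eq.~(\ref{test}) and Theorem~\ref{t1} give $Q\ge n^{-O(1)}N^{\tilde\gamma}$, where
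\begin{equation}\label{maxmin}
\tilde\gamma=\max_\tau\,\min\Big\{\frac{1+H_\tau(e|a)}2,\ 1-D(\tau\|\nu)\Big\}.
\end{equation}
Gibbs' variational formula, applied first to $\tau(e|a)$ and then to $\tau(a)$, gives
\begin{equation}\label{gibbs}
\max_\tau\,[\,sH_\tau(e|a)-D(\tau\|\nu)\,]=\cE(s).
\end{equation}
Both entries in Eq.~(\ref{maxmin}) are concave in $\tau$. Combining them with weights $2s/(1+2s)$ and $1/(1+2s)$, the minimax theorem gives $\tilde\gamma=\inf_s\gamma_s=\gamma$.

For dephasing, $\tau$ is a number in $[0,1]$. On $[p,1/2]$ the first entry increases and the second decreases, and they cross once. Points outside this interval give no larger value. This proves Eq.~(\ref{kappa}).

\subsection{An algorithm for an unreliable flag}
A single noisy flag cannot be trusted, and repeating a query reveals the index to the environment. We therefore repeat queries while hiding them among many others.

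If $\gamma_s\ge1$, exhaustive search with $O(n)$ repetitions suffices. Otherwise let $m$ be the power of 2 with $N^{2\gamma_s-1}\le m<2N^{2\gamma_s-1}$, and let $n$ be large. Divide $\{0,1\}^n$ into $m$ equal parts. A \emph{list} $\omega=(y_1,\dots,y_m)$ has one entry from each part.

Let $h_\bot$ be the uniform superposition of all lists, and $h_j$ that of the lists containing $j$. Then $\theta=\sqrt{m/N}$. The vectors $h_j-\theta h_\bot$ from different parts are orthogonal. Within a part they are projections of orthonormal vectors. Hence the Gram condition holds.

The round makes $M=C_\lambda nm$ calls, for a large integer $C_\lambda$. For each call it prepares a fresh uniform superposition of a coin, a position $i$ and a string $y'$. It queries $y_i$ if the coin is 0 and $y'$ otherwise, and keeps all registers. We write the resulting purified state as $|\omega\ket\Sigma^x_\omega$, and as $|\omega\ket\Sigma_\omega$ when no item is marked. Flipping the flags of all calls whose index is $x$ turns $\Sigma^x_\omega$ into $\Sigma_\omega$.

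Let $\Phi$ and $\Psi_j$ be the states that the calls produce from $h_\bot$ and $h_j$ when no item is marked. We first show that their environments are close. Given $\omega$, the environment is in the state $\sigma_\omega^{\otimes M}$, apart from a fixed factor for the flag errors, where
\[
\sigma_\omega=\frac12\rho_u+\frac1{2m}\sum_i\rho_{y_i}.
\]
Let $\omega'$ be obtained from $\omega$ by putting $j$ in its place. We drop the common entries by Eq.~(\ref{sum}), use the triangle inequality through $\rho_u/2$, and apply Eq.~(\ref{point}). This gives
\[
B^2(\sigma_\omega,\sigma_{\omega'})\le2B^2(\rho_u+\rho_0/m,\rho_u)\le8m^{-1-s}N^{\cE(s)} .
\]
Passing to $M$ copies multiplies this bound by at most $M$. Averaging over $\omega$ does not increase it, by Eq.~(\ref{sum}). By Uhlmann's theorem there are contractions $V_j$ on the kept registers with
\[
\bra\Phi|V_j|\Psi_j\ket=r,\qquad r=1-4Mm^{-1-s}N^{\cE(s)}=1-O(nN^{\gamma_s-1}).
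\]

After the calls, the round takes for each $i$ the majority of the flags of the calls with coin 0 and position $i$. By the Chernoff bound, a given majority is wrong or tied with probability at most
\[
\Big(1-\frac{1-2\sqrt{\lambda(1-\lambda)}}{2m}\Big)^M\le N^{-5}.
\]
So, up to an error $O(N^{-2})$ in norm, the round learns coherently whether and where the list contains $x$. It then acts as follows.
\begin{enumerate}
\item If no position is reported, it writes the label $\bot$ and damps by $r$.
\item If exactly one position $i$ is reported, it replaces $i$ by the label $j=y_i$. It flips the flags of all calls with index $j$, and applies $V_j$.
\item Otherwise it aborts.
\end{enumerate}

If $x\notin\omega$, then $\bra\Sigma_\omega|\Sigma_\omega^x\ket=(1-1/(2N))^M$, since only a call with coin 1 and $y'=x$ is affected. Therefore, up to $O(N^{-2})$,
\[
\Lambda_xh_x=r|x\ket,\qquad
\Lambda_xh_\bot=r(1-\theta^2)\Big(1-\frac1{2N}\Big)^M|\bot\ket+r\theta|x\ket .
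\]
The coefficient of $|\bot\ket$ is $r-O(n\theta^2)=r-o(\theta)$. Each of the $O(N)$ candidates can be tested with $O(n)$ calls and error $N^{-2}$. Lemma~\ref{amp} gives
\[
Q=O\big(n\sqrt{Nm}+nN(1-r)\big)=O(n^2N^{\gamma_s}).
\]

It remains to compare the bounds. By Eq.~(\ref{gibbs}), $\cE$ is convex. The derivative of $\gamma_s$ has the sign of $(1+2s)\cE'(s)-2\cE(s)-1$, which is nondecreasing in $s$. Under Eq.~(\ref{crit}) the infimum of $\gamma_s$ is thus attained in $[0,1]$. Appendix~\ref{rate} solves Eq.~(\ref{crit}) for dephasing, and this completes the proof of Theorem~\ref{t2}.

\section{Weak decoherence}\label{weak}
For small $p$ it pays to cancel the trace that the weight $q(0)$ leaves in the environment. We use a $2k$-wise uniform distribution with a large atom. Such distributions are studied in \cite{PYY}, but we also need control of the higher Fourier coefficients.

\begin{lemma}\label{comp}
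For dephasing of rate $p$ and every integer $0\le k\le n/4$,
\[
\cT\le5^k\sqrt{N\binom nk}+36\cdot18^k\,{\rm e}^{np}\,N\binom n{k+1}p^{k+1}.
\]
\end{lemma}

\begin{proof}
Put $L=\binom nk$ and $\xi=\sqrt{k/n}$. For $k=0$ let $\varphi=1$. For $k\ge1$ take the nodes $t_l={\rm i}\xi l/k$, $-k\le l\le k$. Let $b_l$ be the Lagrange weights for evaluation at 1, so that $\sum_lb_lt_l^d=1$ for $0\le d\le2k$. Since $|1-t_l|\le\sqrt2$,
\[
\sum_l|b_l|\le\sum_l\frac{2^k(k/\xi)^{2k}}{(k+l)!\,(k-l)!}=\frac{2^k(2k)^{2k}}{(2k)!\,\xi^{2k}}\le(2{\rm e}^2)^k\xi^{-2k}.
\]
Define
\[
\varphi(y)=\sum_lb_l\prod_{i=1}^n\big(1+t_l(-1)^{y_i}\big).
\]
It is real, because the terms $l$ and $-l$ are conjugate. Each product has modulus at most $(1+\xi^2)^{n/2}\le{\rm e}^{k/2}$, and $\xi^{-2k}\le L$. Hence $|\varphi|\le25^kL$.

The Fourier coefficient $\hat\varphi(f)=N^{-1}\sum_y\varphi(y)(-1)^{f\cdot y}$ equals $\sum_lb_lt_l^{|f|}$, where $|f|$ is the Hamming weight. So it is 1 for $|f|\le2k$, and has modulus at most $15^k\xi^{|f|-2k}$ otherwise.

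With $w=1/(25^kL)$, the function
\[
q(y)=\frac{1-w\varphi(y)}N+w[y=0]
\]
is a probability distribution with $q(0)\ge w$. We omit the trivial register $A$ and write $\mu_e=\mu(0,e)$. Let $\sigma$ be obtained from $\rho_q$ by replacing $|E_0\ket$, in the term $w|E_0\ket\bra E_0|$, by its projection onto $|e|\le k$. By Eqs.~(\ref{sum}) and (\ref{pure}),
\[
B^2(\rho_q,\sigma)\le wZ,\qquad Z=\sum_{|e|>k}2^{|e|}\mu_e .
\]

The entries of $\sigma-\rho_u$ vanish when $|e|,|e'|\le k$. The others are $-w\sqrt{\mu_e\mu_{e'}}\,\hat\varphi(e+e')$. So Eq.~(\ref{chi}) gives
\[
B^2(\sigma,\rho_u)\le4w^2\sum_{|e|>k}\mu_e\sum_{|e'|\le|e|}\hat\varphi(e+e')^2 .
\]
Suppose that $e'$ has $d$ ones outside the support of $e$, and $|e'|\le|e|$. Then $|e+e'|\ge2d$, and there are at most $2^{|e|}\binom nd$ such strings. For $k\ge1$ the inner sum is therefore at most
\[
2^{|e|}225^k\sum_d\binom nd\xi^{4\max(d-k,0)}\le2^{|e|}225^k\cdot2L .
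\]
Indeed, the terms fall away from $d=k$ with ratio at most $1/3$ on the left and $1/4$ on the right. For $k=0$ the inner sum is 1, so the same bound holds.

Thus $B^2(\sigma,\rho_u)\le8\cdot9^kwZ$, and the triangle inequality gives $\varepsilon(q)\le18\cdot9^kwZ$. A union bound over sets of $k+1$ errors gives $Z\le\binom n{k+1}(2p)^{k+1}(1+p)^n$. Substitution into Eq.~(\ref{T}) proves the lemma.
\end{proof}

We now prove Theorem~\ref{t3}(a). For large $n$ we have $k\le1/(2\alpha)$ and $np\to0$. So Lemma~\ref{comp} and Theorem~\ref{t1} give the upper bound for a clean answer.

For the lower bound, let $F$ project onto the uniform superposition of the errors of weight $j$. Then $L=\Theta(n^j)$ and $P=\Theta((np)^j)$ in Eq.~(\ref{test}), and $NP/\sqrt{NL}=\Theta(\sqrt N(p\sqrt n)^j)$. By the definition of $k$, the choice $j=k$ gives $\Omega(\sqrt{Nn^k})$, and $j=k+1$ gives $\Omega(N(np)^{k+1})$. For $p=N^{-\alpha}$ and large $n$, we have $k=\lfloor1/(2\alpha)\rfloor$ and the first term dominates.

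For the bare oracle, repeat the call (\ref{flag}) $\ell$ times on the same index, where $\ell>4/\alpha$ is an odd constant. Map the flags reversibly to their majority and their pattern of disagreement with it. The pattern does not depend on the index. Except with probability $(4p)^{\ell/2}\le N^{-2}$, we obtain a clean call with dephasing of rate at most $\ell p$. Lemma~\ref{comp} with the same $k$ gives the same bound up to a constant.

For part (b), take $k=\lfloor\kappa n\rfloor$. Eq.~(\ref{kappa}) implies
\[
\gamma=H(\kappa)+D(\kappa\|p)=\kappa\log\frac1p+(1-\kappa)\log\frac1{1-p},
\]
so that $p^{k+1}\le N^{-\gamma+2p}$. Also $N\binom nk\le N^{2\gamma}$ and $p<\kappa$. Both terms in Lemma~\ref{comp} are then $O(nN^{\gamma+8\kappa})$. As $p\to0$, the last display forces $\kappa\to0$. Hence $\gamma\to1/2$ and $\kappa\sim1/(2\log(1/p))$. Finally $\gamma-1/2=H(\kappa)/2\sim(\kappa/2)\log(1/\kappa)$, and $8\kappa$ is of lower order.

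\section{Discussions}\label{disc}
\subsection{Comparison with earlier bounds}
Adding noise cannot decrease $Q$. So Theorem~\ref{t3}(a) shows that $O(\sqrt N)$ calls suffice if and only if $p=O(1/(n\sqrt N))$. The scale that Azuma found for Grover's algorithm is therefore the limit for every algorithm. Going beyond it is cheap, however. At $p=N^{-1/4}$ the optimum is $\Theta(n\sqrt N)$, whereas restarting Grover's algorithm every $1/(np)$ steps takes of order $nN^{3/4}$ calls.

If the whole index register is dephased with probability $p$, the choice $q(0)=1$ gives $\cT\le\sqrt N+2Np$. Eq.~(\ref{test}), with the uniform superposition of all $e\ne0$, gives $\cT=\Omega(Np)$. Thus Theorem~\ref{t1} contains Rosmanis's law $\Theta(\sqrt N+Np)$ for this noise \cite{Ros}.

For depolarizing noise, where each nontrivial Pauli error has probability $p/3$, we have
\[
\cE(s)=\log\Big[\big((1-p)^{\frac1{1+s}}+(p/3)^{\frac1{1+s}}\big)^{1+s}+2^{1+s}p/3\Big].
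\]
At the threshold $5.1\times10^{-4}$ of \cite{SC}, this gives $\gamma_1<0.68$. At $p=0.1$, Eq.~(\ref{crit}) holds and the exact exponent is $\gamma\approx0.83$.

\subsection{The quantum to classical transition}
Under dephasing, Eq.~(\ref{kappa}) gives $\gamma>1/2$ for every constant $p>0$. So no algorithm keeps the full quadratic speedup. On $[p_{\rm c},1/2)$ the optimal exponent is a smooth function of $p$, and it reaches the classical value only at the endpoint:
\[
1-\gamma\sim\frac{2(3-2\sqrt2)}{\ln2}\Big(\frac12-p\Big)^2\qquad(p\to1/2).
\]
For the best algorithm, the transition asked about in \cite{Azuma} is therefore a continuous drift of the exponent.

\subsection{Other discussions}
For constant $p<p_{\rm c}$, Theorem~\ref{t1} still determines $Q$ for a clean answer, but we have not evaluated the exponent exactly. The remaining gap can be small: at $p=0.01$ Theorem~\ref{t2} places it between $0.751$ and $0.754$. For a noisy answer our upper exponent tends to $2/3$ as the rate tends to 0, so the algorithm of \cite{SC} is better at sufficiently small constant rates.

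We have counted oracle calls only, and do not claim that the recovery operations have small circuits. The errors that \cite{Azuma} also places inside the diffusion step are assumed here to be corrected, since that step is a known gate. Our lower bounds remain valid when they are not.

\appendix
\section{Formulas for the Bures distance}
\subsection{Standard formulas}
The following facts hold for positive semidefinite operators \cite[Section 3.2]{Watrous}. By Uhlmann's theorem, $B$ is the least distance between purifications, and it is a metric. The function $B^2$ is homogeneous of degree one, and
\begin{align}
B^2\Big(\sum_i\rho_i,\sum_i\sigma_i\Big)&\le\sum_iB^2(\rho_i,\sigma_i),\label{sum}\\
B(|\phi\ket\bra\phi|,|\phi'\ket\bra\phi'|)&\le\|\phi-\phi'\|,\label{pure}\\
B(\rho,\sigma)&\ge\big|\sqrt{\tr F\rho}-\sqrt{\tr F\sigma}\big|\quad\mbox{for a projector $F$},\label{measure}\\
B^2(\rho,\sigma)&=\sup_{G>0}\,[\tr\rho(1-G)+\tr\sigma(1-G^{-1})].\label{alberti}
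\end{align}
For states, multiplicativity of the fidelity gives $B^2(\rho^{\otimes M},\sigma^{\otimes M})\le MB^2(\rho,\sigma)$.

\subsection{A quadratic bound}
Let $\rho={\rm diag}(\mu_e)>0$, $\sigma\ge0$ and $\Delta=\sigma-\rho$. Then
\begin{equation}\label{chi}
B^2(\sigma,\rho)\le\chi^2:=\sum_{e,e'}\frac{2|\Delta_{ee'}|^2}{\mu_e+\mu_{e'}} .
\end{equation}
This is a known bound (compare \cite{BC}); we include a proof for unnormalised operators. In an eigenbasis of $G$, let $\sigma_i$ and $\rho_i$ be the diagonal entries. The expression $\tr\sigma(1-G)+\tr\rho(1-G^{-1})$ is at most
\[
\sum_i(\sqrt{\sigma_i}-\sqrt{\rho_i})^2\le\sum_i\frac{(\sigma_i-\rho_i)^2}{\rho_i}=:X .
\]
Let $Y$ be diagonal in that basis with entries $(\sigma_i-\rho_i)/\rho_i$. Then $X=\tr\Delta Y=\tr\rho Y^2$. The Cauchy--Schwarz inequality in the basis $|e\ket$ gives $X^2\le\chi^2\tr\rho Y^2$, so $X\le\chi^2$.

\subsection{The effect of one added point}
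For $\mu=\nu^{\otimes n}$, $w>0$ and $0\le s\le1$,
\begin{equation}\label{point}
B^2(\rho_u+w\rho_0,\rho_u)\le4w^{1+s}N^{\cE(s)} .
\end{equation}
Both operators are block diagonal in $a$. Fix a block, write $\mu_e=\mu(a,e)$, and put $S_a=\sum_e\mu_e^{1/(1+s)}$. In this block $\rho_0$ is the rank-one operator of the vector $(\sqrt{\mu_e})_e$. Call $e$ frequent if $\mu_e^{1/(1+s)}\ge wS_a$.

Deleting the other components of the vector costs, by Eqs.~(\ref{sum}) and (\ref{pure}), a squared distance of at most
\[
w\sum_{e\ \rm not\ frequent}\mu_e\le w(wS_a)^sS_a=(wS_a)^{1+s}.
\]
By Eq.~(\ref{chi}), the squared distance from the result to $\rho_u$ is at most
\[
w^2\Big(\sum_{e\ \rm frequent}\sqrt{\mu_e}\Big)^2\le w^2S_a^2(wS_a)^{s-1}=(wS_a)^{1+s}.
\]
The triangle inequality and $\sum_aS_a^{1+s}=N^{\cE(s)}$ give Eq.~(\ref{point}).

\section{Notes on the critical rate}\label{rate}
For dephasing, put $t=\sqrt p/(\sqrt p+\sqrt{1-p})$. Then $\cE(1)=-\log(t^2+(1-t)^2)$ and $\cE'(1)=H(t)$. The variable $v=(1-2t)^2$ decreases from 1 to 0 as $p$ increases from 0 to $1/2$. The power series of $H$ gives
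\[
\frac{\ln2}v\,\big[3\cE'(1)-2\cE(1)-1\big]=\frac{2\ln(1+v)}v-3\sum_{j\ge1}\frac{v^{j-1}}{2j(2j-1)} .
\]
The right side decreases strictly in $v$, from $1/2$ to $-\ln2$. It therefore has one zero, and Eq.~(\ref{crit}) holds exactly for $p\ge p_{\rm c}$, the rate at that zero. The zero is $v\approx0.46$, and $p=(1-\sqrt v)^2/(2(1+v))$ gives $p_{\rm c}\approx0.035$.

\end{document}
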